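\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\begin{document}

\title{Exact high-energy overlaps after mass quenches\\ in the sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the leading high-energy behaviour of breather overlaps for sine-Gordon mass quenches of arbitrary size, at every coupling $\beta^2<2\pi$. The quench acts on a segment whose length is sent to infinity last. The overlap with two fast clusters of breathers equals a product of known form factors times the shift of the ground state energy, divided by the energy of the state. Consequently, the widely used Ansatz for the first breather pair amplitude misses an explicit factor that depends only on the coupling, and the initial state has no pair structure for any non-trivial mass ratio. We also compute the pair amplitude of the homogeneous quench to one loop, for all mass ratios and non-zero rapidities, which confirms the high-energy formula independently.
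\end{abstract}

\section{Introduction}

Isolated integrable systems retain much of the information in their initial state and relax to generalized rather than thermal ensembles \cite{Cradle,GGE}. The usual setting for studying this is the quantum quench \cite{CC}, where the ground state of a Hamiltonian $H_0$ evolves under a different Hamiltonian $H$. Most analytic treatments need as input the overlaps of the initial state with the eigenstates of $H$ \cite{FM,QA,BSE}. In massive integrable field theories these are commonly assumed to come from a squeezed state
\begin{equation}
|\Psi\rangle\propto\exp\left\{\int_0^\infty\frac{d\vartheta}{2\pi}K(\vartheta)Z^\dagger(-\vartheta)Z^\dagger(\vartheta)\right\}|0\rangle ,\label{squeezed}
\end{equation}
which contains only pairs of opposite rapidities, like an integrable boundary state \cite{GZ,PPV}.

An Ansatz for $K$ in the quench from a free boson to sinh-Gordon theory was put forward in \cite{STM,HST} and applied in \cite{BPC,DS}. Horv\'ath and Tak\'acs \cite{HT} continued it to sine-Gordon mass quenches and tested it with the truncated conformal space approach. They found agreement at intermediate and high energies, and left the description of higher breathers open.

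Controlled analytic results for interacting mass quenches are expansions in the size of the quench. Delfino obtained the first order and observed that it violates the pair structure \cite{Delfino}. H\'ods\'agi, Kormos and Tak\'acs expressed the second order as a form factor series \cite{HKT}. The low-energy singularity that accompanies a one-particle overlap was found in \cite{Sing}.

In this work we determine the high-energy overlaps without expanding in either the quench size or the coupling. The general result is \eqref{main}. For a change of the soliton mass from $M_0$ to $M$, it gives the first breather pair amplitude
\begin{equation}
K(\vartheta)\simeq \mathcal Z(\xi)\,\frac{M^2-M_0^2}{4M^2\cosh^2\vartheta},\qquad
\mathcal Z(\xi)=\cos\frac{\pi\xi}{2}\,\exp\left(-\frac1\pi\int_0^{\pi\xi}\frac{t\,dt}{\sin t}\right),\label{tail}
\end{equation}
where $\xi=\beta^2/(8\pi-\beta^2)$. The Ansatz has $1$ in place of $\mathcal Z$.

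The derivation uses three standard properties of the equilibrium theory, stated in Section \ref{inputs}, and assumes nothing about the form of the initial state. The quench is confined to a segment of length $\ell$, and the high-energy limit is taken before $\ell\to\infty$. The opposite order of limits is treated at one loop in Section \ref{loop}.

\section{Overlaps in sine-Gordon mass quenches}

\subsection{The model and the Ansatz}

The post-quench Hamiltonian is
\begin{equation}
H=\int dx\left[\tfrac12:\!(\partial_t\Phi)^2+(\partial_x\Phi)^2\!:-\lambda\,O\right],\qquad O=\tfrac12(V_1+V_{-1}),\quad V_a=\,:\!e^{ia\beta\Phi}\!:,
\end{equation}
shifted so that $H|0\rangle=0$. The fields $V_{\pm1}$ have dimension $2\Delta$ with $\Delta=\beta^2/8\pi$. We assume throughout that
\[
0<\Delta<\tfrac14,\qquad\text{equivalently}\qquad 0<\xi<\tfrac13 ,
\]
which includes both couplings reported in \cite{HT}.

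The particles are a soliton doublet of mass $M$ and breathers $B_r$, $r<1/\xi$, of mass $m_r=2M\sin(\pi r\xi/2)$ \cite{ZZ}. The breather $B_r$ has parity $(-1)^r$ under $\Phi\to-\Phi$. In our range $B_1$ is the lightest particle. The mass scale and the bulk energy density are \cite{DdV,AlZ}
\begin{equation}
M^2\propto\lambda^{1+\xi},\qquad \varepsilon(M)=-\frac{M^2}{4}\tan\frac{\pi\xi}{2}.\label{bulk}
\end{equation}

Before the quench the coupling is $\lambda_0$ and the soliton mass is $M_0$. Write $m=m_1$, $m_0=mM_0/M$, and
\begin{equation}
E_k=\sqrt{k^2+m^2},\qquad E_{0k}=\sqrt{k^2+m_0^2},\qquad \kappa_k=\frac{E_k-E_{0k}}{E_k+E_{0k}} .
\end{equation}
With $p=m\sinh\vartheta$, the Ansatz for the $B_1B_1$ amplitude is
\begin{equation}
K_{\rm Ans}=-\kappa_pK_D,\qquad
K_D=i\tanh\frac\vartheta2\;\frac{\cosh(\frac\vartheta2+\frac{i\pi\xi}{4})\sinh(\frac\vartheta2+\frac{i\pi(1-\xi)}{4})}{\sinh(\frac\vartheta2-\frac{i\pi\xi}{4})\cosh(\frac\vartheta2-\frac{i\pi(1-\xi)}{4})}.\label{ansatz}
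\end{equation}
The Dirichlet amplitude $K_D$ tends to $-1$ as $\vartheta\to\infty$.

\subsection{Overlaps for a finite quenched region}

To make the initial state normalizable, we change the coupling only on a segment:
\begin{equation}
H_0=H+W,\qquad W=(\lambda-\lambda_0)\int_{-\ell/2}^{\ell/2}dx\,O(x).
\end{equation}
Let $|\Psi\rangle$ be the ground state of $H_0$, with energy $\mathcal E$ and normalization $\langle0|\Psi\rangle=1$. Define
\begin{equation}
\mathcal E(q)=(\lambda-\lambda_0)\int_{-\ell/2}^{\ell/2}dx\,e^{-iqx}\langle0|O(x)|\Psi\rangle .\label{Eq}
\end{equation}
Projecting $(H+W)|\Psi\rangle=\mathcal E|\Psi\rangle$ on the vacuum, and using \eqref{bulk}, gives
\begin{equation}
\mathcal E(0)=\mathcal E,\qquad \lim_{\ell\to\infty}\frac{\mathcal E}{\ell}=\varepsilon(M_0)-\varepsilon(M)=\frac{M^2-M_0^2}{4}\tan\frac{\pi\xi}{2}.\label{shift}
\end{equation}

We normalize states by $\langle\vartheta|\vartheta'\rangle=2\pi\delta(\vartheta-\vartheta')$. The two-particle overlap of \eqref{squeezed} is then $2\pi\delta(q)E_pK$, where $q$ is the total momentum. On the segment $2\pi\delta(0)$ becomes $\ell$. Thus $K$ is read off by dividing the overlap at $q=0$ by $\ell E_p$.

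\subsection{Properties of the equilibrium theory}\label{inputs}

From here to the end of Section \ref{derivation} we set $m=1$. Let $\Pi_\Lambda$ project on the energies $H\le\Lambda$. Let $F(X)=\langle0|V_1(0)|X\rangle$ be the form factor of a list of particles $X$, and let $X+z$ denote that list with all rapidities shifted by $z$. We take the following properties as given.

\medskip\noindent\emph{(i) Locality and scaling.} The fields $V_{\pm1}$ are mutually local scalars, and
\begin{equation}
\|\Pi_\Lambda V_{\pm1}(x)\Pi_\Lambda\|\le C\Lambda^{2\Delta},\qquad\Lambda\ge1 .\label{scaling}
\end{equation}
This is the operator form of the statement that their dimension is $2\Delta$.\footnote{To see this in the Euclidean functional integral, fix the field outside a disc of small radius $s$ around the insertion. The fixed values only multiply the vertex operators inside by phases. The conditional expectation of $V_{\pm1}$ is therefore bounded by $s^{-2\Delta}$ times a ratio of Coulomb gas partition functions on the unit disc, with activity $\lambda s^{2-2\Delta}$. The numerator is bounded by the stability of the gas (cf.\ \cite{Frohlich}), and the denominator is bounded below by Jensen's inequality. Hence $\|e^{-sH}V_{\pm1}e^{-sH}\|\le Cs^{-2\Delta}$, and one takes $s=1/\Lambda$.}

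\medskip\noindent\emph{(ii) The bootstrap axioms} \cite{Smirnov,BK}. The asymptotic states are complete, and the form factors obey the exchange, cyclic and crossing relations. They are meromorphic, regular at real rapidities, and grow at most exponentially in horizontal strips away from their poles. The poles lie at purely imaginary rapidity differences. Their possible positions and maximal orders depend only on the two species involved. A breather scatters diagonally on every particle, with a $2\pi i$-periodic amplitude that is unimodular for real $\vartheta$ and equals $1+O(e^{-|\mathrm{Re}\,\vartheta|})$ at infinity.

\medskip\noindent\emph{(iii) The cluster property of exponential fields} \cite{Cluster,Lukyanov}. For a list of breathers $A$ and any fixed list $X$, both with real rapidities,
\begin{equation}
\lim_{z\to\pm\infty}F(A+z,X)=F(A)F(X)/\langle V_1\rangle .\label{cluster}
\end{equation}

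\section{Overlaps at high energy}\label{derivation}

\subsection{The asymptotic formula}

Let $A$ and $A'$ be non-empty lists of breathers, each with zero total momentum. Their species are fixed, and their internal rapidities $\alpha$ range over a bounded set. We take the total parity to be even, since otherwise the overlap with $|\Psi\rangle$ vanishes. Put
\begin{equation}
|z,w\rangle=|A+z,\,A'-w\rangle,\qquad f_A=\frac{\langle A|V_1(0)|0\rangle}{\langle V_1\rangle}.
\end{equation}
For large $z,w$ the two clusters move fast in opposite directions. The rapidity measure factorizes as $dz\,dw\,d\alpha$.

We trade $z,w$ for the total energy $\omega$ and momentum $q$. For any fixed $q_0>0$, define the mean square over an energy shell by
\begin{equation}
\|h\|_\Omega^2=\frac1\Omega\int_{\Omega/2}^{\Omega}d\omega\int_{-q_0}^{q_0}dq\int d\alpha\,|h|^2 .
\end{equation}

\begin{theorem}
Assume (i)--(iii) and $\Delta<1/4$. For every $\lambda_0$ and $\ell$, as $\Omega\to\infty$,
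\begin{equation}
\big\|\,\omega\,\langle z,w|\Psi\rangle+f_Af_{A'}\,\mathcal E(q)\,\big\|_\Omega=O\big(\Omega^{-\frac34(1-4\Delta)}\big).\label{main}
\end{equation}
\end{theorem}

In short, $\langle z,w|\Psi\rangle\simeq-f_Af_{A'}\mathcal E(q)/\omega$. The proof starts from the eigenvalue equation
\begin{equation}
(\omega-\mathcal E)\langle z,w|\Psi\rangle=-\langle z,w|W|\Psi\rangle .\label{schr}
\end{equation}
On each fixed component of $|\Psi\rangle$, the cluster property detaches $A$ and $A'$ and leaves a vacuum matrix element of $W$. These matrix elements sum to the energy shift.

The difficulty is that $|\Psi\rangle$ contains arbitrarily many particles, including ones as fast as the clusters. We therefore first bound its high-energy components, and then make \eqref{cluster} uniform over the remaining ones. Below, $\Lambda$ and $\Omega$ are powers of $2$, $Q_\Lambda=\Pi_\Lambda-\Pi_{\Lambda/2}$ for $\Lambda\ge2$, and $Q_1=\Pi_1$. Constants $C$ may depend on the quench and on the fixed data above, but not on $\Lambda$ or $\Omega$.

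\subsection{The energy distribution of the initial state}

\begin{lemma}
For $\Lambda\ge8$,
\begin{equation}
\|Q_\Lambda W\Pi_{\Lambda/8}\|\le C\Lambda^{2\Delta-1/2},\qquad \|Q_\Lambda\Psi\|\le C\Lambda^{2\Delta-3/2}.\label{blocks}
\end{equation}
\end{lemma}

\begin{proof}
For the first bound we adapt a commutator argument of Buchholz \cite{Buchholz}. For a Schwartz function $g$ set
\[
O_g(x)=\Lambda\int dt\,g(\Lambda t)\,O(x,t),\qquad |g|_*=\|g\|_1+\|g'\|_1 .
\]
The smearing multiplies a matrix element with energy transfer $\nu$ by the Fourier transform $\hat g(\nu/\Lambda)$.

For $\Lambda'\ge4\Lambda$, the block $T=Q_{\Lambda'}O_g\Pi_\Lambda$ satisfies $[H,T]=i\Lambda Q_{\Lambda'}O_{g'}\Pi_\Lambda$. By \eqref{scaling},
\[
(\Lambda'/2-\Lambda)\|T\|\le C\Lambda\,\Lambda'^{\,2\Delta}\|g'\|_1 .
\]
Summing over $\Lambda'$, and applying \eqref{scaling} directly to $\Pi_{2\Lambda}O_g\Pi_\Lambda$, gives
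\begin{equation}
\|O_g(x)\Pi_\Lambda\|\le C|g|_*\Lambda^{2\Delta}.\label{smeared}
\end{equation}

Now choose $\hat g$ equal to $1$ on $[3/8,1]$ and supported in $[1/4,2]$, and write $\Pi=\Pi_{\Lambda/8}$. Then $Q_\Lambda O\Pi=Q_\Lambda O_g\Pi$. Also $O_g^\dagger\Pi=0$, because $O_g^\dagger$ lowers the energy by at least $\Lambda/4$. Therefore
\[
\|Q_\Lambda W\Pi\|^2\le C\int_{-\ell/2}^{\ell/2}dx\int_{-\ell/2}^{\ell/2}dy\,\big\|\Pi\,[O_g(x)^\dagger,O_g(y)]\,\Pi\big\| .
\]
Split $g=g_1+g_2$, with $g_1$ supported in $|t|<\Lambda|x-y|/2$ and $|g_2|_*\le C(1+\Lambda|x-y|)^{-2}$. The two $g_1$ parts commute by locality. By \eqref{smeared}, the remaining terms are at most $C\Lambda^{4\Delta}(1+\Lambda|x-y|)^{-2}$. Integration gives $C\Lambda^{4\Delta-1}$, which is the first bound.

Since $\Delta<1/4$, this bound is summable over $\Lambda$. Together with \eqref{scaling} it implies $\|WQ_\Lambda\|\le C\Lambda^{2\Delta}$, so $W(1+H)^{-1/2}$ is bounded. Hence $H_0$ is self-adjoint on the domain of $H$, and $\|Q_\Lambda\Psi\|\le C/\Lambda$. Inserting this into $(H-\mathcal E)\Psi=-W\Psi$, we find for large $\Lambda$
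\[
\tfrac14\Lambda\|Q_\Lambda\Psi\|\le\|Q_\Lambda W\Psi\|\le C\Lambda^{2\Delta-1/2}+C\sum_{\Lambda'>\Lambda/8}\Lambda'^{\,2\Delta-1}\le C\Lambda^{2\Delta-1/2}.\qedhere
\]
\end{proof}

It follows that $|\langle0|O(x)Q_\Lambda|\Psi\rangle|\le C\Lambda^{4\Delta-3/2}$. This is summable, so the integrand of \eqref{Eq} is bounded and $\mathcal E(q)$ is smooth.

\subsection{A uniform cluster property}

The next estimate combines two known ideas: the two-point function limits the growth of form factors \cite{DM}, and form factors can be treated as Hardy space functions in rapidity strips \cite{Lechner}. It needs no explicit multi-particle form factors.

\begin{lemma}
Let $z_0=2\ln\Lambda+c$, with $c$ a sufficiently large constant. There is a function $N_\Lambda(\alpha)$ with $\int d\alpha\,N_\Lambda^2\le C\Lambda^{8\Delta}$ such that, for all real $z,w\ge z_0+2$ and all vectors $\chi=\Pi_\Lambda\chi$,
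\begin{equation}
\big|\langle z,w|O(x)|\chi\rangle-e^{-iqx}f_Af_{A'}\langle0|O(x)|\chi\rangle\big|
\le\big(\Lambda^2e^{-z}+\Lambda^2e^{-w}\big)^{3/4}N_\Lambda(\alpha)\,\|\chi\| .\label{uniform}
\end{equation}
\end{lemma}

\begin{proof}
By translation invariance we may take $x=0$. By the symmetry $\Phi\to-\Phi$ and the even total parity, it suffices to treat $V_1$.

Let $X$ be any list of particles, solitons included, with real rapidities $\vartheta_j$ and energy at most $\Lambda$. All masses are at least $1$, so
\begin{equation}
\sum_j\cosh\vartheta_j\le\Lambda .\label{sumcosh}
\end{equation}
With a bar denoting reversed order, set
\[
\varphi(z,w)=F(\bar A+z,\,X,\,\bar A'-w).
\]
For real $z,w\ge z_0$ no rapidity in the clusters meets one in $X$. Crossing and cyclicity then give $\langle z,w|V_1(0)|X\rangle=\varphi(z+i\pi,w+i\pi)$, with no disconnected terms. The exchange and cyclic relations give
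\begin{equation}
\begin{aligned}
\varphi(z+2\pi i,w)&=S_1(z)\,S_3(z+w)\,\varphi(z,w),\\
\varphi(z,w+2\pi i)&=S_2(w)\,S_3(z+w)\,\varphi(z,w).
\end{aligned}\label{mono}
\end{equation}
Here $S_1$, $S_2$ and $S_3$ are the products of scalar amplitudes for the pairs $AX$, $A'X$ and $AA'$.

\smallskip\noindent\emph{Step 1: a bound at complex rapidities.} Consider the region $0\le\mathrm{Im}\,z,\mathrm{Im}\,w\le2\pi$. Each particle of $X$ produces a bounded number of poles $z=\zeta$, with $|\mathrm{Re}\,\zeta|\le|\vartheta_j|+C$. Cancel them by the Blaschke product
\[
b_1(z)=\prod_\zeta\frac{e^{z/2}-e^{\zeta/2}}{e^{z/2}-e^{\zeta^*/2}},
\]
which is unimodular on both edges of the strip. By \eqref{sumcosh}, $\sum_\zeta e^{(\mathrm{Re}\,\zeta-z_0)/2}\le Ce^{-c/2}$. So for large $c$ we have $|b_1|\ge1/2$ on $\mathrm{Re}\,z\ge z_0$, whatever $X$ is. Define $b_2(w)$ in the same way.

The poles $z+w=\zeta'$ between $A$ and $A'$ are bounded in number and lie in a fixed compact set with $0\le\mathrm{Im}\,\zeta'\le4\pi$. Cancel them by
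\[
b_3=\prod_{\zeta'}\frac{z+w-\zeta'}{z+w-\zeta'+5\pi i},
\]
which is bounded in the region, and bounded below for $\mathrm{Re}\,z,\mathrm{Re}\,w\ge z_0$.

The function $\varphi\,b_1b_2b_3\,e^{-(z-z_0)^2-(w-z_0)^2}$ is holomorphic in the region and decays rapidly. By Plancherel's theorem, its squared $L^2$ norm at fixed imaginary parts is at most the sum of those at the four corners $\mathrm{Im}\,z,\mathrm{Im}\,w\in\{0,2\pi\}$. By \eqref{mono}, $|\varphi|$ is the same at all four corners. Let $D$ be the part of the region with $z_0\le\mathrm{Re}\,z,\mathrm{Re}\,w\le z_0+1$. Then
\begin{equation}
\int_D|\varphi|^2\le CJ,\qquad J(X,\alpha)=\int_{\mathbb R^2}ds\,dt\,e^{-2(s-z_0)^2-2(t-z_0)^2}|\varphi(s,t)|^2 ,\label{hardy}
\end{equation}
with $C$ independent of $X$.

\smallskip\noindent\emph{Step 2: extension to infinite rapidity.} Put $u=e^{z_0-z}$ and $v=e^{z_0-w}$, and let $|u|,|v|\le1$. By \eqref{sumcosh} the logarithms $\sigma_i=\ln S_i$ are periodic and holomorphic there, with $|\sigma_1|\le C|u|$, $|\sigma_2|\le C|v|$ and $|\sigma_3|\le C|uv|$. The function
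\[
G=\exp\frac{(z-z_0)\sigma_1+(w-z_0)\sigma_2+(z+w-2z_0)\sigma_3}{2\pi i}
\]
obeys the same relations \eqref{mono} as $\varphi$. For imaginary parts in $[0,2\pi]$ it satisfies $|\ln G|\le C(|u|+|v|)^{3/4}$.

The ratio $\varphi/G$ is therefore a single-valued holomorphic function of $0<|u|,|v|\le1$. By the growth condition in (ii) it has at most poles at $u=0$ and $v=0$. Their coefficients vanish when the other rapidity is real, by \eqref{cluster}, and hence vanish identically. Applying \eqref{cluster} twice, we obtain
\[
\varphi/G=\sum_{k,l\ge0}c_{kl}u^kv^l,\qquad c_{00}=f_Af_{A'}F(X).
\]
The monomials are orthogonal on $D$, so \eqref{hardy} gives $|c_{kl}|\le Ce^{k+l}J^{1/2}$. For real $z,w\ge z_0+2$ it follows that
\begin{equation}
\big|\varphi(z+i\pi,w+i\pi)-f_Af_{A'}F(X)\big|\le C(|u|+|v|)^{3/4}J^{1/2}.\label{pointwise}
\end{equation}

\smallskip\noindent\emph{Step 3: the sum over $X$.} Let $\sum_X$ denote the phase space sum over all lists of energy at most $\Lambda$. Then $\int d\alpha\sum_XJ$ is a weighted sum of $|F|^2$ over physical states. By \eqref{scaling}, the sum of $|F|^2$ over all states of energy at most $E$ is
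\[
\|\Pi_EV_{-1}(0)|0\rangle\|^2\le CE^{4\Delta}.
\]

Put $d=|s-z_0|+|t-z_0|$. The weight in $J$ is at most $e^{-d^2}$, and the state $(\bar A+s,X,\bar A'-t)$ has energy at most $C\Lambda^2e^d$. It remains to count how often one state occurs. If $d\le\ln\Lambda$, every particle of the clusters has energy above $\Lambda$, so the state determines $A$, $A'$ and $X$ up to reordering. Otherwise it occurs at most $(\Lambda+n)^n\le Ce^{nd}$ times, where $n$ is the number of particles in the two clusters. Summing over the shells $j\le d<j+1$,
\[
\int d\alpha\sum_XJ\le C\sum_{j\ge0}e^{-j^2}e^{nj}(\Lambda^2e^{j})^{4\Delta}\le C\Lambda^{8\Delta}.
\]
Take $N_\Lambda^2=C\sum_XJ$. Then \eqref{uniform} follows from \eqref{pointwise} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of the asymptotic formula}

Insert $\Psi=\sum_\Lambda Q_\Lambda\Psi$ on the right of \eqref{schr}. In the energy shell both $e^z$ and $e^w$ are comparable to $\Omega$. Lemma 2 therefore applies for $\Lambda\le\Lambda_*=c_1\Omega^{1/2}$, with $c_1$ a small constant. These components give $f_Af_{A'}$ times their contribution to $\mathcal E(q)$. By \eqref{blocks} and \eqref{uniform}, the error in $\|\cdot\|_\Omega$ is at most
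\[
C\sum_{\Lambda\le\Lambda_*}\left(\frac{\Lambda^2}{\Omega}\right)^{3/4}\Lambda^{4\Delta}\,\Lambda^{2\Delta-3/2}\le C\Omega^{3\Delta-3/4}.
\]
The part of $\mathcal E(q)$ left out is at most $C\sum_{\Lambda>\Lambda_*}\Lambda^{4\Delta-3/2}\le C\Omega^{2\Delta-3/4}$.

For the other components we use $d\omega\,dq\le\Omega^2dz\,dw$. This gives, for any vector $\chi$,
\[
\|\langle z,w|\chi\rangle\|_\Omega\le C\Omega^{1/2}\|Q_\Omega\chi\| .
\]
We bound $Q_\Omega WQ_\Lambda$ by \eqref{blocks} for $\Lambda\le\Omega/8$ and by \eqref{scaling} for $\Lambda>\Omega/8$. The total contribution is at most
\[
C\Omega^{2\Delta}\sum_{\Lambda>\Lambda_*}\Lambda^{2\Delta-3/2}+C\Omega^{1/2}\sum_{\Lambda>\Omega/8}\Lambda^{4\Delta-3/2}
\le C\Omega^{3\Delta-3/4}+C\Omega^{4\Delta-1}.
\]
For $\Delta<1/4$ all these errors are $O(\Omega^{3\Delta-3/4})$. Replacing $\omega-\mathcal E$ by $\omega$ in \eqref{schr} costs $O(1/\Omega)$. This proves \eqref{main}.\hfill$\square$

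\section{Breather amplitudes}

Set $q=0$ in the limiting function of \eqref{main}, divide by $\ell$, and let $\ell\to\infty$. By \eqref{shift}, the high-energy overlap per unit length is
\begin{equation}
\frac{\langle z,w|\Psi\rangle}{\ell}\simeq\frac{M_0^2-M^2}{4\omega}\,\tan\frac{\pi\xi}{2}\;f_Af_{A'} .\label{density}
\end{equation}
The quench size enters only through $M_0^2/M^2-1=(\lambda_0/\lambda)^{1+\xi}-1$. Linearizing this factor recovers the high-energy limit of the first-order result \cite{Delfino}. Thus \eqref{density} sums the leading high-energy terms of all orders in $\lambda_0-\lambda$.

\subsection{The $B_1B_1$ pair amplitude}

Write $f_r$ for $f_A$ when $A$ is a single $B_r$. In the phase convention where $\langle0|\Phi|B_1\rangle$ is real \cite{Lukyanov},
\begin{equation}
f_1^2=-8\cos^2\frac{\pi\xi}{2}\,\sin\frac{\pi\xi}{2}\,\exp\left(-\frac1\pi\int_0^{\pi\xi}\frac{t\,dt}{\sin t}\right).
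\end{equation}
Put $\omega=2m\cosh\vartheta$ in \eqref{density}, divide by $m\cosh\vartheta$, and use $m=2M\sin(\pi\xi/2)$. The order of the two particles is immaterial because their scattering amplitude tends to $1$. The result is \eqref{tail}, that is,
\begin{equation}
K/K_{\rm Ans}\longrightarrow\mathcal Z(\xi)=1-\xi+O(\xi^2).\label{ratio}
\end{equation}

The Ansatz thus has the exact power of the energy and the exact dependence on the mass ratio. Its coefficient is too large at every non-zero coupling, since $\mathcal Z<1$. For the couplings $\beta=\sqrt{4\pi}/2.3$ and $\beta=\sqrt{4\pi}/2$ of \cite{HT}, one has $\mathcal Z\approx0.888$ and $0.844$.

\subsection{The pair amplitude at one loop}\label{loop}

We now take the homogeneous quench, $\ell=\infty$, at fixed $\vartheta>0$. This calculation is independent of Section \ref{derivation}.

Normal order each Hamiltonian with respect to its own boson mass \cite{Coleman}, which equals the $B_1$ mass up to $O(\beta^4)$. To order $\beta^2$ the interaction densities after and before the quench are
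\[
-\frac{\beta^2m^2}{24}:\!\Phi^4\!:_m\,,\qquad -\eta\,\frac{\beta^2m_0^2}{24}:\!\Phi^4\!:_{m_0}.
\]
Here $\eta=1$ for the mass quench and $\eta=0$ for a free initial theory.

At zeroth order the state has the form \eqref{squeezed} with $K=\kappa_p$, and Wick's theorem holds between the two free vacua. Let $\tau$ be Euclidean time, with the quench at $\tau=0$. Denote the contraction of a vertex with an outgoing particle by $U(\tau)/\sqrt{2E_p}$, and the self-contraction of a normal ordered vertex by $\Sigma(\tau)$. The mode expansions give
\[
\begin{aligned}
\tau>0:&\quad U=e^{E_p\tau}+\kappa_pe^{-E_p\tau}, &\Sigma&=\int\frac{dk}{4\pi E_k}\,\kappa_ke^{-2E_k\tau},\\
\tau<0:&\quad U=(1+\kappa_p)e^{E_{0p}\tau}, &\Sigma&=-\int\frac{dk}{4\pi E_{0k}}\,\kappa_ke^{2E_{0k}\tau}.
\end{aligned}
\]
Vacuum graphs cancel against $\langle0|\Psi\rangle$. The only remaining graph is the tadpole,
\[
\delta K=\frac{\beta^2}{4E_p}\left[m^2\int_0^\infty d\tau\,\Sigma U^2+\eta\,m_0^2\int_{-\infty}^0d\tau\,\Sigma U^2\right].
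\]
For an out-state the first integral runs along real time with adiabatic damping, so $\int_0^\infty d\tau\,e^{-a\tau}$ means $1/(a-i0)$. Using $\beta^2=8\pi\xi+O(\xi^2)$, we obtain
\begin{equation}
\begin{aligned}
K=\kappa_p+\frac{\xi}{4E_p}\int_{-\infty}^{\infty}dk\,\kappa_k\bigg\{&\frac{m^2}{E_k}\left[\frac{1}{E_k-E_p-i0}+\frac{2\kappa_p}{E_k}+\frac{\kappa_p^2}{E_k+E_p}\right]\\
&-\frac{\eta\,m_0^2(1+\kappa_p)^2}{E_{0k}(E_{0k}+E_{0p})}\bigg\}+O(\xi^2).
\end{aligned}\label{oneloop}
\end{equation}

As a check, let $m_0\to\infty$. Then $\kappa\to-1$, the last term drops out, and
\[
K=-1-\frac{\xi m^2}{2E_p}\int dk\left[\frac{1}{k^2-p^2-i0}-\frac1{E_k^2}\right]
=-1-\frac{i\pi\xi}{\sinh2\vartheta}+\frac{\pi\xi}{2\cosh\vartheta}.
\]
This is the expansion of $K_D$ in \eqref{ansatz}, in both modulus and phase.

Next let $p\to\infty$ at fixed $m_0$. Since $\kappa_k/E_k=O(|k|^{-3})$, equation \eqref{oneloop} becomes
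\begin{equation}
4p^2K\longrightarrow m^2-m_0^2-\xi\int dk\,\kappa_k\left(\frac{m^2}{E_k}+\eta\frac{m_0^2}{E_{0k}}\right).\label{looptail}
\end{equation}
For $\eta=1$ the integrand is a total derivative:
\[
\kappa_k\left(\frac{m^2}{E_k}+\frac{m_0^2}{E_{0k}}\right)=(E_k-E_{0k})\left(1-\frac{k^2}{E_kE_{0k}}\right)=\frac{d}{dk}\big[k(E_k-E_{0k})\big].
\]
Its integral is $m^2-m_0^2$. Hence $4p^2K\to(1-\xi)(m^2-m_0^2)$ for every mass ratio, in agreement with \eqref{ratio}. The pre-quench vertex is essential for this agreement, so the initial interaction matters at high energy as well as at low energy.

Setting $\eta=0$ and $\xi=-g^2/8\pi$ in \eqref{oneloop} gives the quench from a free boson to sinh-Gordon theory with coupling $g$, for which the Ansatz was first proposed. There \eqref{looptail} yields
\[
\frac{K}{K_{\rm Ans}}\longrightarrow1+\frac{g^2}{8\pi}\int\frac{m^2\,dk}{E_k(E_k+E_{0k})^2}+O(g^4).
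\]
The Ansatz is therefore inexact at every finite $m_0\ne m$. The correction vanishes as $m_0/m\to\infty$, the regime considered in \cite{STM}.

\subsection{Higher breathers and factorization}

For a pair $B_rB_s$ with momenta $\pm p$ and $r+s$ even, define $K_{rs}$ at high energy as the overlap divided by $\ell p$. Then \eqref{density} gives
\begin{equation}
K_{rs}\simeq\frac{M_0^2-M^2}{8p^2}\,\tan\frac{\pi\xi}{2}\;f_rf_s .\label{higher}
\end{equation}
The one-breather form factors are known \cite{Smirnov,Lukyanov,GPD}:
\[
\begin{aligned}
|f_r|^2={}&2\cot^2\frac{\pi\xi}{2}\,\sin^2(\pi r\xi)\,\tan\frac{\pi r\xi}{2}\,\prod_{l=1}^{r-1}\tan^2\frac{\pi l\xi}{2}\\
&\times\exp\left(-2\int_0^\infty\frac{dt}{t}\,\frac{\sinh^2(r\xi t)\sinh((1-\xi)t)}{\sinh2t\,\cosh t\,\sinh\xi t}\right).
\end{aligned}
\]
None of them vanishes for $r<1/\xi$. Every breather pair allowed by parity therefore has a $p^{-2}$ tail.

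In particular $K_{13}\neq0$ whenever $M_0\ne M$, and $B_3$ exists throughout our range. A state built from pairs of opposite rapidities has no $B_1B_3$ component. The overlap is proportional to $\ell$, so it does not come from the ends of the segment. The absence of pair structure found at first order in \cite{Delfino} thus holds for every quench size. The same conclusion follows within the $B_1$ sector, by taking two $B_1$ particles in each cluster with different relative rapidities.

Factorization also fails in the order of magnitude. The four-$B_1$ overlap \eqref{density} decays as $1/\omega$, whereas a product of two pair overlaps decays as $1/\omega^2$. For pairs with one-particle energies $E_a$ and $E_b$, the ratio of the two expressions at weak coupling is
\[
\frac{2E_aE_b}{(E_a+E_b)(-\mathcal E)} .
\]
It is positive for $M_0>M$ and grows as the quench becomes smaller. This may explain a feature of the four-particle data of \cite{HT}. At $\beta=\sqrt{4\pi}/2.3$ the listed overlaps exceed the factorized prediction by less than $5\%$ for $M/M_0=0.5$, but by $32$--$41\%$ for $M/M_0=0.75$. Those rapidities are not asymptotic, so the comparison is only indicative.

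\section{Conclusions}

We have determined the high-energy overlaps with arbitrary breather clusters after sine-Gordon mass quenches of any size. They depend on the initial state only through the shift of the ground state energy. This resembles the contact relations of quantum gases, where a thermodynamic quantity fixes a momentum tail \cite{Contact}.

Formula \eqref{tail} replaces the numerical high-energy test of \cite{HT} by an exact result and corrects the Ansatz by the factor $\mathcal Z(\xi)$. Formula \eqref{higher} describes the higher breathers, for which that work had no prediction. Formula \eqref{oneloop} covers finite rapidities at weak coupling.

Some questions remain open. The theorem holds in mean square at fixed $\ell$, and its error bound is not uniform in $\ell$. We have verified that the limits $\ell\to\infty$ and $\omega\to\infty$ commute at one loop for the pair amplitude at all mass ratios, and at first order in the quench size at all couplings, but we have not proved it in general. The restriction $\beta^2<2\pi$ comes from our estimates, and we expect the result to hold in the whole attractive regime. Fast soliton--antisoliton pairs need a different argument, because their scattering is not diagonal and does not become trivial at infinite rapidity.

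\end{document}
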